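# Exact solutions in relativistic Lagrangian perturbation theory: Rigidity of the Szekeres models

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the Relativistic Zel'dovich Approximation (RZA), its generalization to local backgrounds, and its higher-order extensions solve Einstein's equations for irrotational dust exactly. These schemes are known to contain the Szekeres models, and we prove the converse. If along every world line the coframe is a nonstatic Friedmann scale factor times a matrix polynomial in the growing and decaying modes, then the spacetime is locally a Szekeres model, of class II when the background is global. The degree is arbitrary, except that on an Einstein–de Sitter background a polynomial involving the decaying mode must have degree one. We assume neither a symmetry nor the vanishing of the gravitomagnetic Weyl tensor. We further show that the growing-mode Lagrangian series either stops at first order or never stops. For a flat background with closed spatial sections, it stops only for the homogeneous solution. Finally, a symmetric first-order deformation with arbitrary time dependence, gravitational waves included, solves the nonlinear Lagrange–Einstein system at all small amplitudes only if it is of class II. Two known solutions show that the restrictions on the background are necessary.

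## I. Introduction

Relativistic Lagrangian perturbation theory describes irrotational dust through its spatial coframes [1–4]. One perturbs the coframes of a Friedmann–Lemaître–Robertson–Walker (FLRW) background and evaluates all other fields from them without further truncation. The first-order scheme is the Relativistic Zel'dovich Approximation (RZA).

Some of these approximate metrics are exact. Kasai [1] noticed a relation with the Szekeres solutions, and Croudace *et al.* [5] recovered a Szekeres solution from the gradient expansion. Delgado Gaspar and Buchert [6] then proved that RZA contains Szekeres class II, in analogy with the locally one-dimensional Newtonian solutions of [7]. Together with Ostrowski, they introduced a generalized scheme (GRZA) with a separate background on each world line, which also contains class I [8,9].

All of these results are inclusions: a rank-one deformation and suitable initial data are chosen, and a known solution is recovered. They leave open whether the set of exact solutions in the scheme, its "exact body", is larger. They also leave open whether new exact solutions appear at higher order, where failure to terminate has been observed in the spherical example [10], or in the gravitational-wave sector [4].

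In this paper we prove three rigidity theorems. Theorem 1 is the converse of the inclusions of [6,8], and it holds for polynomials in the linear modes. Theorem 2 treats the growing-mode series at every order, with its true time dependence. Theorem 3 treats first-order deformations with arbitrary time dependence.

The invariant characterizations of the Szekeres models do not settle these questions. They assume a purely electric Weyl tensor [11], or a Weyl tensor that is rotationally symmetric about the shear axis [12]. Here even the degeneracy of the shear has to be derived. Our starting point is the Newtonian one, the insertion of the approximate solution into the exact trace equation [7]. We combine it with an algebraic independence property of the linear modes and with Cartan's structure equations.

The article is organized as follows. Sections II and III recall the field equations and the Szekeres models. Sections IV, V and VI prove the three theorems, and Section VII discusses their scope. Three appendices contain the more technical steps.

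## II. The relativistic Lagrangian formulation

We consider smooth solutions of Einstein's equations with cosmological constant $\Lambda$ and irrotational dust of density $\varrho>0$, in geometrized units. In comoving synchronous coordinates $(t,X)$ we write

$$
{}^{(4)}\mathbf g=-dt^2+\delta_{ab}\,\eta^a\eta^b,\qquad \eta^a=S\,\Phi^a{}_b\,\omega^b , \tag{1}
$$

where the coframe $\omega^a$ is independent of time. Gram's matrix of [6] is absorbed in $\Phi$.

### A. Backgrounds and linear modes

A *background* is a **nonconstant** positive function $S(t)$ such that $H=\dot S/S$ obeys

$$
H^2=\frac{2\mu}{S^3}-\frac{k}{S^2}+\frac\Lambda3,\qquad \dot H=-\frac{3\mu}{S^3}+\frac k{S^2}, \tag{2}
$$

with constants $\mu>0$ and $k\in\mathbb R$. It is Einstein–de Sitter (EdS) if $k=\Lambda=0$. A *local* background may change from one world line to the next. A *global* one does not, and is denoted by $a(t)$.

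The linear modes $f_\pm$ form a basis of solutions of

$$
\mathcal Df\equiv\ddot f+2H\dot f=\frac{3\mu}{S^3}f . \tag{3}
$$

One solution is $H$. If the background has a big bang, $f_+$ denotes a solution that vanishes there; it behaves like $S$.

We will use the operator

$$
\mathcal K[\ell]\equiv k\ell-S^2(\ddot\ell+3H\dot\ell). \tag{4}
$$

For a solution of (3), $\mathcal K[f]=-S^2(H\dot f-\dot Hf)$, which is constant by the Wronskian identity. Since $\partial_t\mathcal K[\ell]=0$ is a linear equation of third order, $\mathcal K[\ell]$ is constant if and only if $\ell\in\operatorname{span}(1,f_+,f_-)$.

In the gravitoelectric part of RZA, every component of the deformation evolves like the trace [4]. Hence

$$
\Phi=A+f_+B+f_-C
$$

with time-independent matrices $A,B,C$. The same form on local backgrounds will be called gravitoelectric GRZA.

### B. Field equations

Let $\mathfrak J=\det\Phi$ and $Y=\dot\Phi\Phi^{-1}$. We write $Y_{\rm s}$ and $Y_{\rm a}$ for the symmetric and antisymmetric parts of $Y$, and $|M|^2=\operatorname{tr}M^TM$. The expansion tensor is $\Theta_{ab}=H\delta_{ab}+(Y_{\rm s})_{ab}$.

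Mass conservation gives $4\pi\varrho=3\mu c/(S^3\mathfrak J)$, with $c$ constant on each world line. Raychaudhuri's equation becomes

$$
\mathcal D\ln|\mathfrak J|+|Y_{\rm s}|^2=\frac{3\mu}{S^3}\Big(1-\frac c{\mathfrak J}\Big),\qquad \frac c{\mathfrak J}>0 . \tag{5}
$$

The Lagrange–Einstein system [2,4] consists of Einstein's equations and the frame condition $Y_{\rm a}=0$. We impose this condition only in Section VI.

The remaining equations are needed only for diagonal coframes, $\eta^a=L_a\omega^a$ (no sum), with dual frame $e_a$. Define the spatial connection and curvature forms by

$$
d\eta^a+\Gamma^{ab}\wedge\eta^b=0,\qquad \mathcal R^{ab}=d\Gamma^{ab}+\Gamma^{ac}\wedge\Gamma^{cb}.
$$

The time derivative of the first relation gives $\dot\Gamma^{ab}(e_c)=\nabla_b\Theta_{ac}-\nabla_a\Theta_{bc}$. The momentum constraint and the space–space Einstein equations therefore read

$$
\sum_b\dot\Gamma^{ab}(e_b)=0, \tag{6}
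$$

$$
\mathcal R^{ab}=\big(\Lambda L_aL_b-\ddot L_aL_b-L_a\ddot L_b-\dot L_a\dot L_b\big)\,\omega^a\wedge\omega^b . \tag{7}
$$

## III. Szekeres models

The Szekeres models [13,14] are the dust solutions that admit comoving coordinates in which

$$
ds^2=-dt^2+e^{2\alpha}d\xi^2+e^{2\beta}(d\varsigma^2+d\varkappa^2). \tag{8}
$$

They are of class I if $\beta_{,\xi}\neq0$ and of class II if $\beta_{,\xi}=0$. The FLRW dust models can be written in class II form, and they are the only irrotational dust solutions without shear [15].

We call a solution *locally Szekeres* if such coordinates exist near every point of an open dense set. The restriction to a dense set allows different Szekeres regions to be joined through FLRW regions, as in Swiss-cheese models.

In the Goode–Wainwright representation [16,17,6], a Szekeres model with $\mu>0$ has

$$
\Phi=\operatorname{diag}(1,1,\ell),\qquad \ell\in\operatorname{span}(1,f_+,f_-).
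$$

The background is global for class II and local for class I. For class II with $k=0$ and no decaying mode, the spatial metric is

$$
a^2\big[(\mathcal A-\beta_+f_+)^2d\xi^2+d\varsigma^2+d\varkappa^2\big],\qquad
\mathcal A=c_0+c_1\varsigma+c_2\varkappa-\tfrac12\beta_+(\varsigma^2+\varkappa^2). \tag{9}
$$

Here $c_i$ and $\beta_+$ are functions of $\xi$, and $f_+$ is normalized by $\mathcal K[f_+]=-1$.

## IV. Szekeres models as the exact body of RZA and GRZA

**Definition.** A dust solution is of *polynomial type* if, on each world line, it has the form (1) with some background $S$ and with $\Phi$ a real matrix polynomial in $(f_+,f_-)$. On world lines with an EdS background, we require that $\Phi$ have degree at most one or depend on $f_+$ alone.

The matrix $\Phi$ need not be symmetric. No regularity of $S$, of $\Phi$ or of its degree is required from one world line to another, and the time interval may be arbitrarily short. Gravitoelectric RZA and GRZA are the cases of degree one.

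### A. Dynamics along a single world line

**Lemma 1.** *Let $s_1\ge s_2\ge s_3$ be the singular values of a real $3\times3$ matrix $\Phi(r)$.*

*(i) Along an analytic curve of invertible matrices, the vector $(\ln s_1,\ln s_2,\ln s_3)$ has speed at most $|(\Phi'\Phi^{-1})_{\rm s}|$.*

*(ii) Let $\Phi$ be a polynomial whose determinant is nonzero and has degree $d$. Then $s_i\asymp r^{n_i}$ as $r\to\infty$, with integers $n_i$ of sum $d$. In particular $\|\mathbf n\|^2\equiv\sum n_i^2\ge d$. If $\|\mathbf n\|^2\le1$, then $\Phi=\Phi_0+r\Phi_1$ with $\operatorname{rank}\Phi_1\le1$.*

*(iii) If, in addition, $|(r\Phi'\Phi^{-1})_{\rm s}|^2\to L$ as $r\to\infty$, then $\|\mathbf n\|^2\le L$.*

**Proof.** (i) By Rellich's theorem [18], the orthonormal eigenvectors $v_i$ of $\Phi^T\Phi$ can be chosen analytic. The vectors $u_i=\Phi v_i/s_i$ are orthonormal, and $s_i'/s_i=u_i\cdot\Phi'\Phi^{-1}u_i$. These numbers are the diagonal entries of $(\Phi'\Phi^{-1})_{\rm s}$ in an orthonormal basis, which gives the bound.

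(ii) The products $s_1$, $s_1s_2$ and $s_1s_2s_3$ are the operator norms of $\Phi$, $\operatorname{adj}\Phi$ and $\det\Phi$. So $n_1$, $n_1+n_2$ and $n_1+n_2+n_3$ are the degrees of these three polynomials. If $\|\mathbf n\|^2\le1$, then $\mathbf n=(0,0,0)$ or $(1,0,0)$. In both cases $\Phi$ and $\operatorname{adj}\Phi$ have degree at most one, so $\operatorname{adj}\Phi_1=0$.

(iii) Integrate (i) with respect to $\ln r$. ∎

**Lemma 2.** *Suppose that the background is not EdS. Put $u=1/S$ and $y=H$, and let $x$ solve (3) with $y\dot x-\dot yx=u^2$. Then $x$ and $y$ are algebraically independent over $\mathbb R$. Up to a factor, the minimal polynomial of $u$ over $\mathbb R(x,y)$ is*

$$
2\mu u^3-ku^2+\Lambda/3-y^2 . \tag{10}
$$

This lemma is proved in Appendix A. It splits Raychaudhuri's equation into three independent equations.

**Proposition 1.** *On each world line of a solution of polynomial type, the basis $\omega^a$ can be chosen so that*

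$$
\Phi=\operatorname{diag}(1,1,\ell),\qquad \ell\in\operatorname{span}(1,f_+,f_-). \tag{11}
$$

**Proof.** The EdS case is treated in Appendix B. Otherwise we regard $\Phi$ as a polynomial in the variables $(x,y)$ of Lemma 2.

*Step 1: splitting.* On the $(x,y)$ plane, define the vector fields $E=x\partial_x+y\partial_y$ and $V=kE+\partial_x$. Define also a quadratic form $Q$ and a function $N$, both with coefficients in $\mathbb R(x,y)$:

$$
Q(v)=(\operatorname{Hess}\ln|\mathfrak J|)(v,v)+\big|(d\Phi(v)\,\Phi^{-1})_{\rm s}\big|^2,\qquad
N=1-\frac c{\mathfrak J}-E\ln|\mathfrak J| .
$$

Since $x$ and $y$ solve (3), Eq. (5) states that $Q(v)=3\mu u^3N$ for $v=(\dot x,\dot y)$. By (2) and the normalization of $x$,

$$
v=\frac{u^2}{y}\,(V-3\mu uE).
$$

Hence

$$
9\mu^2Q(E)\,u^3-6\mu Q(E,V)\,u^2+Q(V)\,u-3\mu y^2N=0 .
$$

By Lemma 2, the left side is a multiple of (10). Comparing coefficients gives three identities in the independent variables $x,y$:

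$$
Q(V)=0,\qquad Q(E,V)=\tfrac34k\,Q(E),\qquad y^2N=\tfrac32\big(y^2-\tfrac\Lambda3\big)Q(E). \tag{12}
$$

*Step 2: the degree.* Let $d=\deg\mathfrak J$, and restrict to a generic ray $(x,y)=r(x_0,y_0)$. On the ray,

$$
Q(E)=r^2\partial_r^2\ln|\mathfrak J|+|(r\Phi'\Phi^{-1})_{\rm s}|^2,
$$

and the first term tends to $-d$ as $r\to\infty$. By (12), $Q(E)$ tends to $\frac23\lim N$.

If $d\ge1$, then $N\to1-d$, and Lemma 1 gives $d\le\|\mathbf n\|^2\le(d+2)/3$. If $d=0$, then $N=1-c/\mathfrak J<1$, and $\|\mathbf n\|^2<2/3$. In either case $\|\mathbf n\|^2\le1$. Therefore

$$
\Phi=A+xB+yC,
$$

and every linear combination of $B$ and $C$ has rank at most one.

*Step 3: symmetry.* Now $\mathfrak J$ is affine in $(x,y)$, so $N=(\det A-c)/\mathfrak J$. The matrix $M=d\Phi(v)\Phi^{-1}$ has rank at most one, so

$$
(\operatorname{tr}M)^2=\operatorname{tr}M^2=|M_{\rm s}|^2-|M_{\rm a}|^2.
$$

Consequently $Q(v)=|M_{\rm s}|^2-(\operatorname{tr}M)^2=|M_{\rm a}|^2$, and $Q$ is positive semidefinite. We claim that $Q(E)=N=0$.

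If $k\neq0$, then $Q(V)=0$ forces $Q(E,V)=0$, and the claim follows from (12).

If $\Lambda\neq0$, multiply the last identity in (12) by $\mathfrak J^2$. This shows that $y^2-\Lambda/3$ divides the polynomial $(\det A-c)\,y^2\mathfrak J$. It is coprime to $y^2$ and cannot divide the affine function $\mathfrak J$. Hence $\det A=c$, and the claim follows again.

Thus $Q$ vanishes on $E$ and $V$, and so identically. Moreover $\det A=c\ne0$. Replacing $\omega$ by $A\omega$, we may take $A=1$. Evaluating $M_{\rm a}=0$ at $x=y=0$ shows that $B$ and $C$ are symmetric.

Two symmetric matrices whose combinations all have rank at most one are multiples of a single rank-one projector. A constant rotation of the coframes now gives (11). ∎

### B. From world lines to spacetime

Equation (11) says nothing yet about the spatial geometry. The preferred direction could twist, the planes orthogonal to it could shear, and the background could vary along those planes. We now exclude all three possibilities, using a complex triad in the manner of [19].

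**Proposition 2.** *Let a dust solution have the form (1), (11) on an open set, with $S$, $\ell$ and $\omega^a$ smooth and $\dot\ell\neq0$. Then coordinates (8) exist near every point. If $H$ depends on $t$ alone, the solution is of class II.*

**Proof.** Put $m=\omega^1+i\omega^2$ and $\omega=\omega^3$, and define three derivatives by $dF=\delta F\,m+\bar\delta F\,\bar m+\partial F\,\omega$. Write

$$
dm=\gamma_1\,\bar m\wedge m+\gamma_2\,\omega\wedge m+\mathsf s\,\omega\wedge\bar m,
$$

$$
d\omega=(\bar\gamma_3m+\gamma_3\bar m)\wedge\omega+i\mathsf w\,m\wedge\bar m .
$$

All coefficients are independent of time, and $\mathsf w$ is real. The first structure equation is solved by

$$
\Gamma\equiv\Gamma^{13}+i\Gamma^{23}=p\,m+q\,\bar m+z\,\omega,\qquad
i\Gamma^{12}=\lambda\bar m-\bar\lambda m+i\nu\,\omega,
$$

with

$$
\begin{aligned}
&p=p_0+i\mathsf w\ell, && p_0=(\operatorname{Re}\gamma_2+\partial\ln S)/\ell, && q=\mathsf s/\ell,\\
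&\lambda=\gamma_1+\bar\delta\ln S, && \nu=\operatorname{Im}\gamma_2-\mathsf w\ell^2, && z=-2\ell\big(\gamma_3+\bar\delta\ln(S\ell)\big).
\end{aligned} \tag{13}
$$

The momentum constraint (6) becomes

$$
\dot p_0=0,\qquad \dot z=2\ell\dot\lambda . \tag{14}
$$

With $\kappa=\mathcal K[\ell]$, Eq. (7) becomes

$$
d(i\Gamma^{12})+\tfrac12\Gamma\wedge\bar\Gamma=-\tfrac12k\,m\wedge\bar m, \tag{15}
$$

$$
d\Gamma-i\Gamma^{12}\wedge\Gamma=\kappa\,m\wedge\omega . \tag{16}
$$

The functions $k$ and $\kappa$ are smooth and independent of time.

*Step 1: $\dot\lambda=0$.* Taking the exterior derivative of (16) and using (15), we find

$$
d(\kappa\,m\wedge\omega)=\big(\tfrac12kz-\kappa\lambda\big)\,m\wedge\bar m\wedge\omega .
$$

The left side does not depend on time. With (14), this gives $(k\ell-\kappa)\dot\lambda=0$.

Suppose that $\dot\lambda\ne0$ on some open set. Since $\dot\ell\neq0$, we have $k=\kappa=0$ there. Then

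$$
\dot H=\tfrac12(\Lambda-3H^2)=-3\mu/S^3\ne0.
$$

The functions $\dot H$ and $\dot\ell$, and every spatial derivative of $H$, solve the same equation $\dot\psi=-3H\psi$. Each of them is therefore a time-independent multiple of $\dot H$. Using $\dot\lambda=\bar\delta H$ and (14), we obtain

$$
\lambda=\lambda_0+\lambda_1H,\qquad \ell=\ell_0+\ell_1H,\qquad z=z_0+2\lambda_1\ell_0H+\lambda_1\ell_1H^2 .
$$

The coefficients are independent of time, $\lambda_1\ell_1\neq0$, and $\bar\delta H=\lambda_1\dot H$.

The $\bar m\wedge\omega$ component of (16) is

$$
\bar\delta z+(\gamma_3-\lambda)z=\partial q+(\bar\gamma_2-i\nu)q+p\,\mathsf s .
$$

At fixed $X$, this is an identity between rational functions of $H$, valid on an interval and hence everywhere. As $H\to\infty$, the left side is $-4\lambda_1^2\ell_1H^3+O(H^2)$, while the right side is $O(H)$. This contradiction proves $\dot\lambda=0$.

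*Step 2: $\mathsf w=\mathsf s=0$.* The $m\wedge\bar m$ component of (15) is

$$
3\mathsf w^2\ell^2-|\mathsf s|^2\ell^{-2}=-k-p_0^2+2\mathsf w\operatorname{Im}\gamma_2-4\operatorname{Re}(\delta\lambda+\bar\gamma_1\lambda).
$$

The right side is independent of time. Since $\dot\ell\ne0$, the functions $\ell^2$, $\ell^{-2}$ and $1$ are linearly independent. Hence $\mathsf w=\mathsf s=0$.

*Step 3: coordinates.* As $\mathsf w=0$, Frobenius' theorem gives $\omega\propto d\xi$. As $\mathsf s=0$, the Lie derivative of $m$ along $\partial$ is $\gamma_2m$. The conformal class of $m\bar m$ thus descends to the two-dimensional space of integral curves of $\partial$.

Isothermal coordinates on that space give $m\propto d(\varsigma+i\varkappa)$. The metric then takes the form (8), with

$$
\partial\beta=\operatorname{Re}\gamma_2+\partial\ln S=p_0\ell .
$$

If $H=H(t)$, the middle expression is independent of time. Since $\dot p_0=0$ and $\dot\ell\ne0$, it follows that $p_0=0$, which is class II. ∎

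The two propositions combine as follows.

**Theorem 1.** *A dust solution of polynomial type is locally Szekeres, and it is of class II if the background is global. In particular, the exact solutions of gravitoelectric RZA are locally precisely the class II models with $\mu>0$ and nonconstant $S$. Those of gravitoelectric GRZA are locally precisely the Szekeres models of both classes with $\mu>0$ and nonconstant $S$.*

**Proof.** By Proposition 1, the expansion tensor has eigenvalues $H$, $H$ and $H+\dot\ell/\ell$, with eigenspaces that are constant in comoving coordinates.

Near a point $(t_0,X_0)$ of nonzero shear, these eigenvalues and eigenspaces are smooth. Choose a smooth adapted coframe $\omega^a$ that is orthonormal at $t_0$. Normalize $S=\ell=1$ at $t_0$, rescaling $k$ and $\mu$ accordingly. Then $S$ and $\ell$ are exponentials of time integrals of smooth functions, and Proposition 2 applies.

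In the interior of the shear-free set, the solution is FLRW. The union of these two open sets is dense. The reverse inclusions are those of [6,8], recalled in Section III. ∎

### C. A note on the exceptional backgrounds

Our definitions exclude static backgrounds and restrict the EdS case. Two known solutions show that neither restriction can be removed. Both can be checked with (6) and (7).

*Einstein static background.* Take $\Lambda=1$, $S=1$ and $f_\pm=e^{\pm t}$. After a rescaling of coordinates, the solutions of Van den Bergh and Wylleman [20, Eq. (43)] have the spatial metric

$$
\big(\cos z+b_-(x)e^{-t}\big)^2dx^2+\big(\sin z+b_+(y)e^{t}\big)^2dy^2+dz^2 .
$$

This is exactly of RZA form, and the density is positive for small $b_\pm$ and $0<z<\pi/2$. For $b_+b_-\neq0$ the three expansion rates are generically distinct, so the solution is not Szekeres.

*EdS background.* Collins's Bianchi VI$_h$ family [21] contains the dust solution with spatial metric

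$$
t^{4/3}e^{4z/3}dx^2+t^{2/3}e^{-2z/3}dy^2+t^2dz^2,\qquad 4\pi\varrho=\frac{4}{9t^2}.
$$

With $S=f_+=t^{2/3}$ and $f_-=t^{-1}$, it has $\Phi=\operatorname{diag}(1,f_+f_-,f_+^2f_-)$. Again the three expansion rates are distinct.

## V. Higher-order Lagrangian perturbations

On a general background, the higher-order time functions need not be polynomials in $f_\pm$. We therefore leave them unspecified. Let $a(t)$ be a global background with a big bang at $t=0$, and consider

$$
\Phi=1+\sum_{n=1}^{n_{\max}}\epsilon^nP^{(n)}(t,X),\qquad P^{(n)}/a^n\ \text{analytic in } a \text{ at } a=0 . \tag{17}
$$

The coframe $\omega^a$, which fixes the seed metric, may depend on $\epsilon$ in any way.

This is the form of a truncated growing-mode Lagrangian series, referred to the big bang. It also covers the gradient expansion of the coframe on a flat background, for an arbitrary seed metric [5,10]. There $\omega^a\propto\epsilon^{-1/2}$, and $\epsilon$ counts pairs of spatial gradients.

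We say that the series *terminates* if (17) solves Einstein's equations near the big bang for all $\epsilon$ in an open interval.

**Theorem 2.** *If the series terminates, then near the big bang $P^{(n)}=0$ for $n\ge2$ and*

$$
P^{(1)}=b(X)\,f_+(t)\,\Pi(X),
$$

*where $\Pi$ is an orthogonal projector of rank one. The solution is locally Szekeres of class II.*

**Proof.** Fix $X$ and put $D=a\,\partial_a$. As $a\to0$ we have

$$
\mathcal D=H^2\big[D^2+(\tfrac12+o(1))D\big],\qquad 3\mu/a^3=(\tfrac32+o(1))H^2.
$$

Dividing (5) by $H^2$ and letting $a\to0$ gives $c=1$. Equation (5) is then rational in $\epsilon$, so it holds for every real $\epsilon$ with $\mathfrak J\neq0$.

Write $\mathfrak J=1+\sum_{n=1}^d\epsilon^nJ_n$, where $J_n=O(a^n)$. Suppose that $d\ge1$ and $J_d\not\equiv0$. We use $|Y_{\rm s}|^2\ge\frac13(\dot{\mathfrak J}/\mathfrak J)^2$ in (5) and let $\epsilon\to\infty$. At small $t>0$ this gives

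$$
\mathcal D\ln|J_d|+\tfrac13(\dot J_d/J_d)^2\le3\mu/a^3 .
$$

By analyticity, $J_d$ vanishes at $a=0$ to some finite order $j\ge d$. The limit $a\to0$ yields $j/2+j^2/3\le3/2$, so $j=d=1$. In all cases, therefore, $\mathfrak J=1+\epsilon J_1$.

At order $\epsilon$, Eq. (5) says that $J_1$ solves (3). Thus $J_1=bf_+$. Substituting back into (5) leaves

$$
|Y_{\rm s}|=|\dot{\mathfrak J}/\mathfrak J| . \tag{18}
$$

Take $f_+$ positive and increasing on $(0,t]$, and take $\epsilon b\ge0$. Integrating (18) from the big bang and using Lemma 1(i), we obtain

$$
\sum_i(\ln s_i)^2\le(\ln\mathfrak J)^2 . \tag{19}
$$

Now regard $\Phi$ at fixed $t$ as a polynomial in $r=|\epsilon|$. Then (19) gives $\|\mathbf n\|^2\le1$. By Lemma 1(ii), $\Phi=1+\epsilon P^{(1)}$ with $\operatorname{rank}P^{(1)}\le1$.

Inequality (19) also gives $s_1\le\mathfrak J$. In the limit $|\epsilon|\to\infty$ this becomes $|P^{(1)}|\le|\operatorname{tr}P^{(1)}|$. For a matrix $v_1v_2^T$, this is the equality case of the Cauchy–Schwarz inequality. Hence $P^{(1)}=bf_+\Pi(t)$, with $\Pi$ an orthogonal projector of rank one.

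If $b\neq0$, the order $\epsilon^2$ of the square of (18) reads

$$
b^2\dot f_+^2+b^2f_+^2|\dot\Pi|^2=b^2\dot f_+^2,
$$

so $\dot\Pi=0$. The last assertion follows from Theorem 1. ∎

In Newtonian theory, a periodic plane wave gives a terminating series. This has no relativistic counterpart, in agreement with the post-Newtonian corrections found in [22].

**Corollary 1.** *Let $k=0$, and let the spatial sections be compact without boundary. Then the growing-mode series terminates only for the FLRW solution.*

**Proof.** Fix $\epsilon\ne0$ and normalize $f_+$ as in (9). The function $b=\operatorname{tr}P^{(1)}/f_+$ is smooth. Near a point with $b\neq0$, Proposition 2 shows that the metric has the form (9). There

$$
\phi\equiv\frac1{\epsilon b}=-\frac{\mathcal A}{\beta_+}=\tfrac12(\varsigma^2+\varkappa^2)+\text{terms affine in }(\varsigma,\varkappa).
$$

At a negative minimum of $\epsilon b$, the function $\phi$ would have a local maximum, which is impossible. Hence $\epsilon b\ge0$.

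On $U=\{\epsilon b>0\}$, let $W$ be the projection of $\operatorname{grad}\phi$ onto the kernel of $\Pi$, taken in the seed metric $\mathcal A^2d\xi^2+d\varsigma^2+d\varkappa^2$. Then

$$
W(\phi)=|W|^2,\qquad W(|W|^2)=2|W|^2,\qquad \operatorname{div}W=2+|W|^2/\phi\ge2 .
$$

By the first two relations, $\phi$ stays bounded along an orbit of $W$ on bounded parameter intervals. The sublevel sets of $\phi$ in $U$ are compact, so the flow of $W$ is complete.

The time-one flow maps $U$ onto itself and multiplies its finite volume by at least $e^2$. Thus $U$ is empty. It follows that $b=0$, the shear vanishes, and the solution is FLRW. ∎

## VI. First-order deformations with gravitational waves

The full first-order scheme also contains a gravitomagnetic part, which obeys a wave equation [4]. To include it, we now allow any time dependence. We take a global background and

$$
\Phi=1+\epsilon P(t,X), \tag{20}
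$$

where $P$ is smooth and symmetric and $\omega^a$ is independent of $\epsilon$. The initial perturbation is included in $P$.

Suppose that (20) solves the Lagrange–Einstein system for all small $\epsilon$. The condition $Y_{\rm a}=0$ gives $[P,\dot P]=0$. Consider an open set where the eigenvalues of $P$ have constant multiplicities, and let $\Pi$ be a spectral projector. Differentiating $[\Pi,P]=0$ gives $[\dot\Pi,P]=0$. Hence $[\dot\Pi,\Pi]=0$, which for a projector implies $\dot\Pi=0$.

Near each point of an open dense set, we may therefore assume that

$$
L_a=a\,\ell_a,\qquad \ell_a=1+\epsilon v_a, \tag{21}
$$

and that each eigenvalue $v_a$ either is independent of time or satisfies $v_a\dot v_a\neq0$.

**Lemma 3.** *If the $v_a$ are distinct and at least two of them depend on time, then $\dot\Gamma^{ab}=0$.*

The proof is given in Appendix C.

**Theorem 3.** *If (20) solves the Lagrange–Einstein system for all small $\epsilon$, then each of these solutions is locally Szekeres of class II.*

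**Proof.** By Theorem 1, it suffices to show that every $v_a$ lies in $\operatorname{span}(1,f_+,f_-)$.

By Raychaudhuri's equation, the conserved quantity $4\pi\varrho L_1L_2L_3$ equals

$$
\mathcal M(\epsilon,X)=\Lambda L_1L_2L_3-\ddot L_1L_2L_3-L_1\ddot L_2L_3-L_1L_2\ddot L_3 .
$$

This is a time-independent polynomial in $\epsilon$, with $\mathcal M(0,X)=3\mu\ne0$. If a time-dependent eigenvalue $v$ were multiple, $\mathcal M$ would vanish at $\epsilon=-1/v(t)$, and hence on an interval. So every time-dependent eigenvalue is simple.

The order $\epsilon$ of (5) shows that $\operatorname{tr}P\in\operatorname{span}(1,f_+,f_-)$. This proves the claim if at most one eigenvalue depends on time.

Otherwise all three eigenvalues are distinct, and Lemma 3 shows that the forms $\mathcal R^{ab}$ are independent of time. The order $\epsilon$ of (7) then says that $\mathcal K[v_a+v_b]$ is constant for $a\ne b$. The claim follows from the remark after (4). ∎

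The Van den Bergh–Wylleman metrics are of the form (20), so here too the background must be nonstatic.

## VII. Concluding remarks

We have turned the inclusions of [6,8] into characterizations. On nonstatic backgrounds, the exact body of gravitoelectric RZA is Szekeres class II, and that of gravitoelectric GRZA is the Szekeres family. The locally one-dimensional character of the deformation and the vanishing of the gravitomagnetic Weyl tensor both follow from exactness.

Neither higher growing-mode orders nor first-order gravitational waves add terminating solutions. On a flat background, every inhomogeneous periodic growing-mode solution needs infinitely many orders. The exact class II models with a growing mode, such as the lattice model of [6], necessarily have noncompact sections in that case.

The theorems have definite limits. Theorem 1 concerns a single metric, whereas Theorems 2 and 3 concern exactness over a range of amplitudes. We have not treated wave-like deformations of local backgrounds. Nor have we treated higher-order amplitude expansions with decaying modes or waves, unless they fall under Theorem 1 or have the form (17). The results identify where the approximations are exact, and they do not estimate the error elsewhere.

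## Appendix A: Proof of Lemma 2

Let $h(u)=2\mu u^3-ku^2+\Lambda/3$, so that

$$
H^2=h(u),\qquad \dot u=-uH,\qquad \dot H=-\tfrac12uh'(u).
$$

The function $u$ is nonconstant and $h$ is not a square. Hence the field $\mathbb F=\mathbb R(u,H)$ equals $\mathbb R(u)\oplus\mathbb R(u)H$, and $\partial_t$ maps each summand into the other.

We show that $\zeta=x/H$ is transcendental over $\mathbb F$. Note that $\dot\zeta=u^2/h\in\mathbb R(u)$.

Suppose that $\zeta$ has minimal polynomial $\zeta^n+a_1\zeta^{n-1}+\cdots$ over $\mathbb F$. Following the standard argument for primitives [23], we differentiate it. The result is a relation of lower degree, so its leading coefficient $n\dot\zeta+\dot a_1$ vanishes. Thus $\zeta\in\mathbb F$.

Write $\zeta=r_0(u)+r_1(u)H$. Since $\dot\zeta\in\mathbb R(u)$, the function $r_0$ is constant. Then $f=x-r_0H=r_1h$ is rational in $u$, and the Wronskian condition becomes

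$$
h'f-2hf'=2u . \tag{A1}
$$

If $f\propto u^n$ at infinity, the left side has leading term proportional to $(3-2n)u^{n+2}$. Hence $n=-1$, and $f$ has a pole $u_0\in\mathbb C$, of some order $j\ge1$.

Let $h$ vanish at $u_0$ to order $e\ge0$. The left side of (A1) has leading term proportional to $(e+2j)(u-u_0)^{e-j-1}$, so $e\ge j+1\ge2$. Since $h$ has no linear term, a triple root occurs only for EdS. Therefore

$$
h=2\mu(u-u_0)^2(u-u_1),\qquad f\propto(u-u_0)^{-1}.
$$

The left side of (A1) is now proportional to $5u-u_0-4u_1$, so $u_0+4u_1=0$. The absence of a linear term in $h$ means that $u_0(u_0+2u_1)=0$. Together these give $u_0=u_1=0$, which is again EdS.

Thus $x$ is transcendental over $\mathbb F$. Since $y=H$ is nonconstant, $x$ and $y$ are algebraically independent. The polynomial $h(u)-y^2$ is irreducible in $\mathbb R[u,y]$, because $h$ is not a square. By Gauss's lemma, it remains irreducible over $\mathbb R(x,y)$. ∎

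## Appendix B: Proposition 1 on an Einstein–de Sitter background

After a shift and possibly a reversal of time, we have $S\propto t^{2/3}$ and $3\mu/S^3=2/(3t^2)$. Put $\tau=t^{1/3}$, $x=f_+=\tau^2$ and $y=f_-=\tau^{-3}$.

### 1. Polynomials in the growing mode

Let $\Phi=\Phi(x)$, $D=x\partial_x$ and $d=\deg\mathfrak J$. Equation (5) is the rational identity

$$
(D^2+\tfrac12D)\ln|\mathfrak J|+|(D\Phi\,\Phi^{-1})_{\rm s}|^2=\tfrac32(1-c/\mathfrak J).
$$

Let $x\to\infty$ and apply Lemma 1. If $d\ge1$, we get $\|\mathbf n\|^2\le(3-d)/2\le1$. If $d=0$, then $\|\mathbf n\|^2$ is an even integer below $3/2$, so it vanishes. In both cases $\Phi$ has degree at most one.

### 2. Polynomials of degree one

Let $\Phi=A+xB+yC$, and let $w$ be the axial vector of $\Phi^T\dot\Phi-\dot\Phi^T\Phi$. With $\langle A,B\rangle=A^TB-B^TA$,

$$
t(\Phi^T\dot\Phi-\dot\Phi^T\Phi)=\tfrac23x\langle A,B\rangle-y\langle A,C\rangle-\tfrac53xy\langle B,C\rangle . \tag{B1}
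$$

The axial vector of $Y_{\rm a}$ is $\Phi w/(2\mathfrak J)$, so $|Y_{\rm a}|^2=|\Phi w|^2/(2\mathfrak J^2)$.

The left side of (5) equals $\operatorname{tr}(\mathcal D\Phi\,\Phi^{-1})+|Y_{\rm a}|^2$. Also $\mathcal D\Phi=(3\mu/S^3)E\Phi$, with $E=x\partial_x+y\partial_y$. Hence (5) becomes

$$
|Z|^2=\tfrac43\,\mathfrak J\,\mathcal N,\qquad Z=t\,\Phi w,\qquad \mathcal N=\mathfrak J-E\mathfrak J-c . \tag{B2}
$$

This is an identity between Laurent polynomials, valid for all real $\tau\neq0$.

By (B1), $Z$ contains only the powers $\tau^n$ with $n=4,2,1,-1,-3,-4,-6$. So if $Z\neq0$, the highest and lowest terms of $\mathfrak J\mathcal N$ are even powers with positive coefficients, and the lowest is neither $\tau^0$ nor $\tau^{-4}$.

The ten monomials that can occur in $\mathfrak J$ give distinct powers of $\tau$:

| monomial | $x^3$ | $x^2$ | $x$ | $x^2y$ | $1$ | $xy$ | $y$ | $xy^2$ | $y^2$ | $y^3$ |
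|---|---|---|---|---|---|---|---|---|---|---|
| power $n$ | 6 | 4 | 2 | 1 | 0 | −1 | −3 | −4 | −6 | −9 |
| degree $m_n$ | 3 | 2 | 1 | 3 | 0 | 2 | 1 | 3 | 2 | 3 |

If $\mathfrak J=\sum j_n\tau^n$, then $\mathcal N=\sum(1-m_n)j_n\tau^n-c$. We eliminate the coefficients in four steps.

1. The coefficients $j_6,j_4$ and $j_{-9},j_{-6},j_{-4}$ vanish in turn. Otherwise the highest or the lowest term of $\mathfrak J\mathcal N$ would have the negative coefficient $(1-m_n)j_n^2$.
2. If $j_1\ne0$, the highest term is $-2j_1j_2\tau^3$ or $-2j_1^2\tau^2$. Both are excluded.
3. If $j_{-1}\neq0$, the lowest term is $-j_{-1}j_{-3}\tau^{-4}$ or $-j_{-1}^2\tau^{-2}$. Both are excluded.
4. Now $\mathcal N=j_0-c$ and $\mathfrak J=j_2\tau^2+j_0+j_{-3}\tau^{-3}$. If $\mathcal N\ne0$, the condition on the lowest term forces $j_{-3}=j_0=0$. Then $\mathfrak J\mathcal N=-c\mathfrak J$, which is negative on the physical time interval and contradicts (B2).

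Therefore $\mathcal N=0$, $w=0$ and $\det A=j_0=c\neq0$. We normalize $A=1$ as before, and (B1) shows that $B$ and $C$ are symmetric.

Moreover, $\det(1+xB+yC)$ is affine in $x$ and $y$ regarded as independent variables. Every combination of $B$ and $C$ thus has at most one nonzero eigenvalue, and so rank at most one. Equation (11) follows as in Section IV A. ∎

## Appendix C: Proof of Lemma 3

Let $\partial_a$ be the frame dual to $\omega^a$. The following formulas hold together with their cyclic permutations. Write

$$
d\omega^1=(\gamma_{21}\omega^2+\gamma_{31}\omega^3)\wedge\omega^1+\mathsf w_1\,\omega^2\wedge\omega^3 .
$$

For the coframe (21), the connection is $\Gamma^{12}=\chi_{21}\omega^1-\chi_{12}\omega^2+\nu_3\omega^3$, where

$$
\chi_{ab}=\frac{(\partial_a+\gamma_{ab})\ell_b}{\ell_a},\qquad
\nu_3=\frac{\mathsf w_1\ell_1^2+\mathsf w_2\ell_2^2-\mathsf w_3\ell_3^2}{2\ell_1\ell_2}.
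$$

Its curvature satisfies

$$
\mathcal R^{12}(\partial_1,\partial_2)=-(\partial_1+\gamma_{12})\chi_{12}-(\partial_2+\gamma_{21})\chi_{21}+\mathsf w_3\nu_3-\nu_1\nu_2-\chi_{31}\chi_{32}, \tag{C1}
$$

and the momentum constraint (6) reads

$$
\dot\chi_{31}/\ell_1+\dot\chi_{32}/\ell_2=0 . \tag{C2}
$$

The field equations are rational in $\epsilon$, so they hold identically. By (7), the expression (C1) is a polynomial in $\epsilon$. Below, $A=1,2$.

*Suppose that $v_3$ is independent of time.* Then $\dot\chi_{3A}=\epsilon\alpha_A/\ell_3$, with $\alpha_A=(\partial_3+\gamma_{3A})\dot v_A$. Equation (C2) gives $\alpha_1\ell_2+\alpha_2\ell_1=0$ for all $\epsilon$. Since $v_1\neq v_2$, we obtain $\alpha_A=0$, and so $\dot\chi_{3A}=0$.

*Suppose that $v_3$ depends on time.* We examine the point $\epsilon=-1/v_3$, where $\ell_3=0$ and $\ell_1\ell_2\ne0$. Let $b_A$ be the value of $\ell_3\chi_{3A}$ there. The double poles of (C2) and (C1) must vanish, which gives

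$$
\frac{b_1}{\ell_1}+\frac{b_2}{\ell_2}=0,\qquad
b_1b_2=\frac{(\mathsf w_1\ell_1^2-\mathsf w_2\ell_2^2)^2}{4\ell_1\ell_2}.
$$

Eliminating $b_2$, we find

$$
4b_1^2\ell_2^2+(\mathsf w_1\ell_1^2-\mathsf w_2\ell_2^2)^2=0 .
$$

All quantities are real, so $b_1=b_2=0$ and $\mathsf w_1\ell_1^2=\mathsf w_2\ell_2^2$ at this value of $\epsilon$.

The numerator of $\chi_{3A}$ is affine in $\epsilon$ and vanishes with the denominator. Hence $\chi_{3A}$ equals its value $\gamma_{3A}$ at $\epsilon=0$, and again $\dot\chi_{3A}=0$.

With $\Delta_1=v_2-v_3$ and its cyclic permutations, the remaining condition reads

$$
\mathsf w_1/\Delta_1^2=\mathsf w_2/\Delta_2^2 . \tag{C3}
$$

We have shown that all $\chi_{ab}$ are independent of time. Since two eigenvalues depend on time, two of the three relations (C3) hold. Therefore $\mathsf w_a=\mathsf w\,\Delta_a^2$, with a common factor $\mathsf w$.

The identity $\sum_a\Delta_a\ell_a=0$ now gives $\nu_3=-\mathsf w\,\Delta_1\Delta_2$. So each $\nu_a$ is independent of $\epsilon$, and it equals its time-independent value at $\epsilon=0$. Thus $\dot\Gamma^{ab}=0$. ∎
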